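\documentclass[12pt, onecolumn]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CFB}{C_{\text{FB}}}

\begin{document}

\title{A Short Proof of the Feedback Capacity Formula\\
for the First-Order Moving Average Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim determined the feedback capacity of the Gaussian channel with noise
$Z_i = U_i + \alpha U_{i-1}$, $|\alpha| \le 1$.  Under the power
constraint $P$ it equals $-\log x_0$, where $x_0$ is the positive root of
$P x^2 = (1-x^2)(1-|\alpha|x)^2$.  We give a short proof that works
directly from the definition of a code.

For the converse, we pass the channel output through one fixed
first-order filter.  A single triangle inequality shows that the filtered
output has average power at most $x_0^{-2}$ for every code, and the rate
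bound follows.  For achievability, we use a Schalkwijk--Kailath type code
whose decoder is a telescoping sum.  The proof needs no Cover--Pombra
formula, Riccati recursion, or optimization of power over time, and
$|\alpha| = 1$ is not a special case.
\end{abstract}

\section{Introduction and Summary}
\label{sec-intro}

A message $W$, uniform on $\{1,\ldots,M\}$, is to be sent over the channel
\begin{equation}
\label{channel}
Y_i = X_i + Z_i, \qquad Z_i = U_i + \alpha\, U_{i-1},
\qquad i = 1,2,\ldots,
\end{equation}
where $|\alpha| \le 1$ and $U_0, U_1, \ldots$ are i.i.d.\ $N(0,1)$,
independent of $W$.  Neither terminal is told $U_0$.  An $(M,n)$ feedback
code consists of encoding functions $X_i = X_i(W, Y^{i-1})$,
$1 \le i \le n$, satisfying
\begin{equation}
\label{power}
\frac1n \sum_{i=1}^n E X_i^2 \le P
\end{equation}
for a given $P > 0$, together with a decoder $\hat W(Y^n)$.  We write
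$P_e^{(n)} = \Pr\{\hat W \ne W\}$.  A rate $R$ is achievable if there are
$(\lceil 2^{nR} \rceil, n)$ codes with $P_e^{(n)} \to 0$, and the feedback
capacity $\CFB$ is the supremum of the achievable rates.  Logarithms are
to base 2.

The function
\[
p(x) = \frac{(1-x^2)(1-|\alpha|x)^2}{x^2}
\]
decreases strictly from $\infty$ to $0$ on $(0,1]$ and is nonpositive for
$x > 1$.  Hence $p(x) = P$ has exactly one positive root $x_0$, and
$x_0 < 1$.  Our purpose is to prove the following theorem of
Kim~\cite{Kim06}.

\begin{thm}
\label{main}
The feedback capacity of the channel \eqref{channel} under the constraint
\eqref{power} is
\[
\CFB = -\log x_0,
\]
where $x_0$ is the unique positive root of
$P x^2 = (1-x^2)(1-|\alpha|x)^2$.  More precisely:
\begin{enumerate}
\item[(a)] if $R > -\log x_0$, then $P_e^{(n)}$ is bounded away from zero
over all $n$ and all $(\lceil 2^{nR} \rceil, n)$ codes;
\item[(b)] if $R < -\log x_0$, then there are $(\lceil 2^{nR} \rceil, n)$
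codes for which $P_e^{(n)}$ tends to zero doubly exponentially in $n$.
\end{enumerate}
\end{thm}

In \cite{Kim06}, $\CFB$ is defined as the limit of a sequence of $n$-block
capacities.  Statements (a) and (b) say that the constant $-\log x_0$ is
such a sequence, and they force any other to converge to it.  So the
theorem holds under that definition as well.

The earlier proofs known to us all pass through the formula of Cover and
Pombra~\cite{CP89}, which expresses $\CFB$ as a limit of $n$-dimensional
determinant maximizations.  Kim~\cite{Kim06} solves the $n$-dimensional
problem by induction for each fixed allocation of power, shows by a
concavity and fixed-point argument that the uniform allocation is
asymptotically optimal, and exchanges a limit with a supremum.  A separate
approximation argument removes the effect of $U_0$, and a further
perturbation handles $|\alpha| = 1$.  His later paper~\cite{Kim10} derives
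the formula from a variational characterization valid for general
stationary noise.  Derpich and {\O}stergaard~\cite{DO22} found a gap in one
step of that paper, which has been closed by Fay and Sabag~\cite{FS26} and
by Su, Xu, and Han~\cite{SXH26}.  A third route goes through state-space
models~\cite{YKT07, Gattami19, SKH23}.  In particular, Sabag, Kostina, and
Hassibi~\cite{SKH23} reduce $\CFB$ to a finite-dimensional convex program
by Kalman filtering and Riccati equations, and then solve the program for
the channel \eqref{channel}, again treating $|\alpha| = 1$ apart.

Each of these converses follows the receiver's best predictor of the next
output, which depends on the code.  We use instead one time-invariant
predictor for all codes.  The prediction errors then obey a linear
recursion with constant coefficients, and their average power can be
bounded over the whole block at once.  This is the new step.

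Several ingredients are borrowed.  Our predictor is the whitening filter
for the optimal output spectrum computed in \cite[Section 4]{Kim06}.  That
paper also reveals $U_0$ to the receiver, and it applies the triangle
inequality at each time to the optimal prediction error.  Comparing the
output with a fixed reference law is the idea of duality bounds on
capacity~\cite{LM03}; for finite-state channels with feedback, a fixed
recursive function of the outputs is used in~\cite{SPP17}.  Our code
belongs to the family introduced by Schalkwijk and Kailath~\cite{SK66} and
extended to colored noise by Butman~\cite{Butman69}.  That an unstable
zero of the feedback loop carries information is known from
Elia~\cite{Elia04}, Kim~\cite{Kim06}, and Li and Elia~\cite{LE18}.  The
power needed to create the zero appears as a stabilization threshold
in~\cite{MRFB09} and as the value of an interpolation problem
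in~\cite{SH26}.  Polynomial feedback filters are obtained from Beurling's
theorem in~\cite{SXH26}, and Lemma~\ref{filter} below rests on an
elementary case of that theorem.  None of these results is assumed here.

\section{Filtering First-Order Moving Average Noise}
\label{sec-noise}

Through feedback, the transmitter knows the past noise samples
$Z_j = Y_j - X_j$ and can send a linear combination of them.  For a real
power series $f(z) = \sum_k f_k z^k$, let $\|f\|_2^2 = \sum_k f_k^2$.  If
$B(z) = \sum_{k=1}^m b_k z^k$ and $i > m$, then \eqref{channel} gives
\begin{equation}
\label{cost}
E \Big( \sum_{k=1}^m b_k Z_{i-k} \Big)^2 = \|(1+\alpha z) B(z)\|_2^2.
\end{equation}
The next lemma says how much power suffices to give $1 + B$ a zero at a
chosen point.

\begin{lemma}
\label{filter}
Suppose $0 < |r| < 1$ and $P > (1+\alpha r)^2 (1-r^2)/r^2$.  Then there is
a real polynomial $B$ with $B(0) = 0$, $B(r) = -1$, and
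$\|(1+\alpha z) B\|_2^2 < P$.
\end{lemma}

\begin{proof}
Work in the Hilbert space of series $f = \sum_{k \ge 1} f_k z^k$ with
$\|f\|_2 < \infty$.  If $f$ is orthogonal to $(1+\alpha z) z^k$ for every
$k \ge 1$, then $|f_k| = |\alpha| |f_{k+1}| \le |f_{k+1}|$ for every $k$,
so $f = 0$.  These polynomials therefore span a dense subspace.

Let $g = \sum_{k \ge 1} r^k z^k$, so that $\langle f, g \rangle = f(r)$ and
$\|g\|_2^2 = r^2/(1-r^2)$.  Choose polynomials $B_j$ with $B_j(0) = 0$ and
$(1+\alpha z) B_j \to g$.  Taking inner products with $g$ gives
$(1+\alpha r) B_j(r) \to \|g\|_2^2 > 0$.  Hence
\[
\frac{\|(1+\alpha z) B_j\|_2^2}{B_j(r)^2} \;\longrightarrow\;
\frac{(1+\alpha r)^2}{\|g\|_2^2} < P,
\]
and $B = -B_j / B_j(r)$ has the required properties for large $j$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec-pf}

Steps 1 and 2 prove (a), and Step 3 proves (b).  For a random sequence
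$A = (A_1, \ldots, A_n)$, we use the norm
\[
\|A\| = \Big( \frac1n \sum_{i=1}^n E A_i^2 \Big)^{1/2},
\]
in which \eqref{power} reads $\|X\| \le \sqrt P$.

\vskip 1em
{\it Step 1. The power of the filtered output.}

Fix any $(M,n)$ code and write $x = x_0$.  Define
\begin{equation}
\label{V}
V_0 = U_0, \qquad V_i = Y_i - \alpha x^2\, V_{i-1}, \quad i = 1,\ldots,n.
\end{equation}
We claim that $\|V\| \le 1/x$.  Put $T_i = V_i - U_i$.  Then $T_0 = 0$ and
\begin{equation}
\label{T}
T_i = X_i + \alpha \big[ (1-x^2)\, U_{i-1} - x^2\, T_{i-1} \big],
\qquad i = 1,\ldots,n.
\end{equation}
By induction, $X_i$ and $T_i$ are square-integrable functions of
$(W, U_0^{i-1})$, where $U_0^{i-1} = (U_0, \ldots, U_{i-1})$.  In
particular, $T_i$ is independent of $U_i$.  So the bracket in \eqref{T}
has second moment $(1-x^2)^2 + x^4 E T_{i-1}^2$.  Since $T_0 = 0$, the
triangle inequality shows that $t = \|T\|$ satisfies
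\begin{equation}
\label{key}
t \;\le\; \sqrt P + |\alpha| \sqrt{(1-x^2)^2 + x^4 t^2}.
\end{equation}
The number $t_0 = \sqrt{1-x^2}/x$ satisfies \eqref{key} with equality.
Indeed, at $t_0$ the last square root equals $\sqrt{1-x^2} = x t_0$, while
$p(x) = P$ says that $\sqrt P = (1 - |\alpha| x)\, t_0$.  The right side of
\eqref{key}, divided by $t$, is strictly decreasing in $t > 0$.  Therefore
$t \le t_0$, and
\begin{equation}
\label{Vbound}
\|V\|^2 = 1 + t^2 \le 1 + t_0^2 = x^{-2}.
\end{equation}

\vskip 1em
{\it Step 2. From power to rate.}

By \eqref{V}, $Y^n$ is a function of $V_0^n$.  Also, $V_0$ is independent
of $W$, and $V_0^{i-1}$ is a function of $(W, U_0^{i-1})$.  Thus
\begin{align*}
I(W; Y^n) &\le \sum_{i=1}^n I(W; V_i \mid V_0^{i-1})
\le \sum_{i=1}^n I(W, U_0^{i-1}; V_i)
= \sum_{i=1}^n \big[ h(V_i) - h(U_i) \big] \\
&\le \sum_{i=1}^n \frac12 \log E V_i^2
\le \frac n2 \log \|V\|^2
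\le -n \log x_0 .
\end{align*}
The equality holds because $V_i = T_i + U_i$, where $T_i$ is a function of
$(W, U_0^{i-1})$ and $U_i$ is independent of that vector.  The second line
uses the Gaussian bound on entropy, the concavity of the logarithm, and
\eqref{Vbound}.

Now let $M = \lceil 2^{nR} \rceil$ with $R > -\log x_0$.  Fano's
inequality gives
$(1 - P_e^{(n)}) \log M \le -n \log x_0 + H_b(P_e^{(n)})$, where $H_b$ is
the binary entropy function.  Dividing by $\log M \ge \max\{1, nR\}$, we get
\[
P_e^{(n)} + H_b(P_e^{(n)}) \ge 1 - \frac{-\log x_0}{R} > 0,
\]
which proves (a).

\vskip 1em
{\it Step 3. A code with a telescoping decoder.}

Let $0 < R < -\log x_0$ and choose $x$ with $x_0 < x < 2^{-R}$.  Then
$p(x) < P$.  Take $r = \pm x$ with $\alpha r \le 0$.  Lemma~\ref{filter}
applies and gives a polynomial $B(z) = \sum_{k=1}^m b_k z^k$, which does
not depend on $n$.  In this step we set $Z_j = 0$ for $j \le 0$.  With
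$M = \lceil 2^{nR} \rceil$ and $\theta = W/M$, the transmitter sends
\[
X_1 = \theta, \qquad X_i = \sum_{k=1}^m b_k Z_{i-k}, \quad i = 2,\ldots,n.
\]
The first $m$ inputs have second moments bounded independently of $n$.  By
\eqref{cost}, all later inputs have the same second moment, which is less
than $P$.  So \eqref{power} holds for large $n$.

Since $B(r) = -1$, we can factor
$1 + B(z) = (1 - z/r) \sum_{k=0}^{m-1} a_k z^k$.  Put
$N_i = \sum_{k=0}^{m-1} a_k Z_{i-k}$.  Then $Y_1 = \theta + N_1$ and
$Y_i = N_i - N_{i-1}/r$ for $i \ge 2$, so
\[
\sum_{i=1}^n r^{i-1} Y_i = \theta + r^{n-1} N_n .
\]
The receiver rounds this sum to the nearest multiple of $1/M$.  For
$n \ge m$, the variable $N_n$ is centered Gaussian with a variance $s^2$
that does not depend on $n$.  Hence
\[
P_e^{(n)} \le \Pr \Big\{ x^{n-1} |N_n| \ge \frac{1}{2M} \Big\}
\le 2 \exp \Big( - \frac{1}{8 s^2 (M x^{n-1})^2} \Big).
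\]
As $2^R x < 1$, the product $M x^{n-1}$ tends to zero exponentially.  This
proves (b) and completes the proof of Theorem~\ref{main}. \qed

\section{Discussion}
\label{sec-disc}

The converse makes no reduction to linear or Gaussian inputs.  The
allocation of power over time plays no role in it, because \eqref{key}
sees the input only through $\|X\|$.  Nor is a limit taken: the bound
$I(W;Y^n) \le n\, \CFB$ holds at every block length.  What is lost,
compared with \cite{Kim06}, is the description of the optimal input for
each finite $n$.

The code never estimates the innovations $U_i$.  It uses only finitely many
past values of $Z_i$, which is why the unknown $U_0$ and the spectral null
at $|\alpha| = 1$ cause no trouble.  The code also meets the stronger
constraint $\sum_i X_i^2 \le nP$ after a small change.  The inputs $X_i$,
$i > m$, are stationary and finitely dependent with variance below $P$, so
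$\Pr\{\sum_i X_i^2 > nP\} \to 0$.  A transmitter that falls silent rather
than exceed the budget therefore achieves the same rates.

Finally, the method is not confined to moving average noise.  Kim
\cite[Section 4]{Kim06} explains why his induction fails for
autoregressive noise.  The fixed-filter argument carries over, and gives
the known capacity formula~\cite{YKT07, Kim10, SKH23} for first-order
autoregressive moving average noise.  We record this in the Appendix,
which is not needed for Theorem~\ref{main}.

\section*{Appendix}

{\bf First-order autoregressive moving average noise.}

Let $\{Z_i\}$ be the stationary solution of
$Z_i + \beta Z_{i-1} = U_i + \alpha U_{i-1}$, where $|\alpha| \le 1$ and
$|\beta| < 1$.  Choose $\sigma = \pm 1$ with $\sigma(\beta - \alpha) \ge 0$,
and put $\eta(x) = (1 + \sigma\alpha x)/(1 + \sigma\beta x)$.  On $[0,1)$
this function is positive and nonincreasing, with $\eta(0) = 1$.  So
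\[
P x^2 = (1-x^2)\, \eta(x)^2
\]
has a unique root $x_0$ in $(0,1)$.  We show that $\CFB = -\log x_0$.

For achievability, take $x_0 < x < 2^{-R}$ and $r = \sigma x$, and apply
Lemma~\ref{filter} with $(1+\beta r)^2 P$ in place of $P$.  The filter
$(1+\beta z) B(z) / (1+\beta r)$ equals $-1$ at $r$.  Applied to $\{Z_i\}$,
it has output power $\|(1+\alpha z) B\|_2^2 / (1+\beta r)^2 < P$.  Step 3
now goes through with this filter.

For the converse, put $r = \sigma x_0$, $\eta = \eta(x_0)$,
$\delta = \alpha - \beta\eta$, and $c = r^2 \alpha + (1-r^2) \beta\eta$.
Then $|c| < 1$ and
\begin{equation}
\label{relations}
\eta - 1 = r\delta, \qquad c - \beta\eta = r^2 \delta, \qquad
\alpha - c = (1-r^2)\, \delta .
\end{equation}
Set $X_0 = 0$, $Y_0 = Z_0$, $V_0 = U_0$, and
$V_i = Y_i + \beta Y_{i-1} - c V_{i-1}$.  Then $T_i = V_i - U_i$ satisfies
$T_0 = 0$ and
\[
T_i - X_i = (\alpha - c)\, U_{i-1} + (\beta X_{i-1} - c\, T_{i-1}).
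\]
As in Step 1, the two terms on the right are independent, so
$\|T - X\|^2 - \|\beta X - cT\|^2 \le (\alpha - c)^2$.  For real $u$ and
$v$, we have the identity
\begin{equation}
\label{identity}
(1-c^2) \big[ (u-v)^2 - (\beta v - c u)^2 \big] + (\beta - c)^2 v^2
= \big[ (1-c^2) u - (1-\beta c) v \big]^2 .
\end{equation}
Averaging it over $(u,v) = (T_i, X_i)$ and using the triangle inequality,
we obtain
\begin{equation}
\label{key2}
(1-c^2) \|T\| \le (1-\beta c) \sqrt P
+ \sqrt{(1-c^2)(\alpha-c)^2 + (\beta-c)^2 P}.
\end{equation}
Now take $u = t_0 = \sqrt{1-r^2}/|r|$ and $v = \sqrt P = \eta\, t_0$ in
\eqref{identity}.  By \eqref{relations}, the bracket on the left equals
$t_0^2 (r^2 - r^4) \delta^2 = (\alpha - c)^2$, and the bracket on the right
equals $t_0 (1-\eta)(1+cr) \ge 0$.  Hence the right side of \eqref{key2} is
exactly $(1-c^2)\, t_0$.  This gives $\|T\| \le t_0$ and
$\|V\|^2 \le x_0^{-2}$.  Step 2, with the pair $(Z_0, U_0)$ in the role of
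$V_0 = U_0$, finishes the proof. \qed

\end{document}
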